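\documentclass{article}
\usepackage{parskip,amsmath,amssymb,algorithm,algorithmic}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{{\bf Proof. }}{\hfill\rule{2mm}{2mm}}
\def\R{\mathbb{R}}\def\E{\mathbf{E}}\def\Q{\mathsf{Q}}\def\eps{\varepsilon}
\def\B{\mathcal{B}}\def\HH{\mathcal{H}}\def\F{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Matrix-Vector Complexity of Approximating Spectral Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traces of matrix functions are usually estimated by applying a polynomial in the
matrix to random vectors, at a cost equal to the degree times the number of
vectors. We improve the guarantee of Han, Malioutov, Avron and Shin for this
problem, and prove lower bounds against all adaptive randomized algorithms. For a
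$d\times d$ positive definite matrix with condition number at most $\kappa$,
estimating the log-determinant to within $\eps d$ with failure probability $\zeta$
takes $\Theta(\sqrt\kappa\log(1/\eps)+\kappa^{1/4}\sqrt{\log(1/\zeta)}/\eps)$
matrix-vector products in the worst case over $d$. We also obtain matching bounds
for classes of analytic functions and for the trace of the inverse, and nearly
matching bounds for every continuous function. The main tool is a family of random
unitary matrices for which the likelihood of an adaptive sequence of queries is an
explicit determinant.
\end{abstract}

\section{Introduction}

Let $A\in\R^{d\times d}$ be symmetric, with eigenvalues
$\lambda_1,\dots,\lambda_d$ in a known interval $[a,b]$. For $f:[a,b]\to\R$ we
consider the \emph{spectral sum}
\[
\Sigma_f(A)=\tr f(A)=\sum_{i=1}^d f(\lambda_i).
\]
Examples are the log-determinant, which enters Gaussian likelihoods, and the trace
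of the inverse, which enters uncertainty quantification. When $A$ is large it is
often available only through products $x\mapsto Ax$, and we ask how many of these
are needed.

Han, Malioutov, Avron and Shin \cite{HMAS} combine Chebyshev interpolation with
Hutchinson's trace estimator. Their main theorem assumes that $f$ is analytic and
bounded by $U$ in a Bernstein ellipse with parameter $\rho$, and that $|f|\ge L$ on
$[a,b]$. It gives relative error $\eps$ with probability $1-\zeta$ from
\begin{equation}\label{eq:old}
O\left(\frac{\ell}{\eps^2}\cdot
\frac{\log\big(U/(\eps(\rho-1)L)\big)}{\log\rho}\right)
\quad\text{products, where}\quad \ell:=\log(2/\zeta).
\end{equation}
The first factor counts random vectors and the second is a degree. Hutch++
\cite{MMMW} lowers the first factor to $\sqrt\ell/\eps+\ell$, and lower bounds are
known for the number of vectors and for the degree separately. This paper determines
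how the two costs combine.

\subsection{Contributions}

For a continuous weight $w>0$, let $\Q_w(f,\eps,\zeta)$ be the least $q$ such that,
for every $d$, some adaptive randomized algorithm using at most $q$ products
returns $\Gamma$ with
\[
\Pr\big(|\Gamma-\Sigma_f(A)|\le\eps\,\Sigma_w(A)\big)\ge1-\zeta
\]
for all symmetric $A\in\R^{d\times d}$ with spectrum in $[a,b]$. Thus $\Q_f$ refers
to relative error and $\Q_1$ to additive error $\eps d$. Arithmetic is exact, and
only products with $A$ are counted.

Our main result, Theorem~\ref{thm:main}, replaces \eqref{eq:old} by a smaller bound
under the same hypotheses, and gives a lower bound. For $U/L$ equal to a constant
(at least $4$) and $\rho\le2$, it shows that the worst-case complexity is
\[
\Theta\left(\frac{\log(1/\eps)}{\rho-1}
+\frac1\eps\sqrt{\frac{\ell}{\rho-1}}\right).
\]
For general $U/L$ the answer involves the ratio of the largest and smallest values
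of $f$ on $[a,b]$; see Corollary~\ref{cor:tight}. We also prove the following, where
$\kappa=b/a$.
\begin{itemize}
\item For the log-determinant,
$\Q_1=\Theta(\sqrt\kappa\log(1/\eps)+\kappa^{1/4}\sqrt\ell/\eps)$
(Theorem~\ref{thm:logdet}).
\item For the trace of the inverse, $\Q_f=\Theta(\sqrt{\kappa\ell}/\eps)$ whenever
$\ell\le(\eps\log(1/\eps))^{-2}$ (Theorem~\ref{thm:inv}).
\item For every continuous $f$, the errors of best polynomial approximation
determine $\Q_1$ up to a factor $O(\log^{3/2}n)$, where $n$ is the degree needed,
and a constant factor in $\eps$ (Theorem~\ref{thm:every}).
\end{itemize}
The upper bounds combine known estimators. The principal new ingredient is
Lemma~\ref{lem:kl}, which bounds the information that adaptive queries reveal about
a cluster of eigenvalues.

\subsection{Related Work}

Ubaru et al.\ \cite{UCS} analyze Lanczos quadrature in place of Chebyshev
interpolation. Cortinovis and Kressner \cite{CK} prove tail bounds in terms of the
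Frobenius norm. Hallman and Troester \cite{HT} apply multilevel Monte Carlo
\cite{Giles} to Chebyshev expansions, and suggest combining it with Hutch++. Our
algorithm is their estimator with a particular choice of levels; they leave
guarantees for specific functions to future work. Chen and Hallman \cite{CH} reuse
Krylov information within deflation.

In the setting of \eqref{eq:old}, the best dimension-independent bound we know of
is that of Hutch++, namely $O(n(\sqrt\ell/\eps+\ell))$ with $n$ the degree needed
for accuracy $\eps$. One can also combine \cite{CK} with exact evaluation in small
dimension, which gives the first bound of Theorem~\ref{thm:main}(i) with $n$ in
place of $N$. In both cases the coefficient of $1/\eps$ grows as $\eps\to0$. In our
bounds it does not.

For the trace itself, lower bounds of order $\sqrt\ell/\eps$ are studied in
\cite{MMMW,JPWZ,WZZ}. Chewi et al.\ \cite{Chewi} reduce adaptive algorithms to block
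Krylov methods, and prove lower bounds for the trace of the inverse. Derezi\'nski
et al.\ \cite{DEM} and Musco et al.\ \cite{MMSUW} use this approach to relate query
complexity to polynomial approximation in large dimension. Our Lemma~\ref{lem:deg}
is a variant of their results. The idea of choosing an ensemble whose unqueried
part has a known law is used by Braverman et al.\ \cite{BHSW} for Wishart matrices,
and in \cite{DEM} for Haar matrices. We know of no earlier lower bound in which a
power of the condition number multiplies $1/\eps$ for these problems.

\subsection{Organization}

Section~\ref{sec:pre} collects known results. Section~\ref{sec:main} gives the
algorithm, the main theorem and the upper bounds, and Section~\ref{sec:low} proves
the lower bounds. Section~\ref{sec:app} contains the applications.

\section{Preliminaries}\label{sec:pre}

After an affine change of variable we take $[a,b]=[-1,1]$. All functions are real
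and continuous on this interval. Implied constants are absolute, and $\eps_0>0$
denotes a sufficiently small absolute constant.

\subsection{Polynomial Approximation}

Let
\[
E_k(f;w)=\min_{\deg p\le k}\ \max_{[-1,1]}\frac{|f-p|}{w},\qquad E_k(f)=E_k(f;1).
\]
The Bernstein ellipse with parameter $\rho>1$ has foci $\pm1$ and semi-axes summing
to $\rho$. The Chebyshev polynomials satisfy $|T_k|\le\rho^k$ inside it. We use
Achieser's theorem \cite{Ach}: if $f$ is analytic and $|f|\le U$ inside the
ellipse, then
\begin{equation}\label{eq:ach}
E_k(f)\le\tfrac8\pi\,U\rho^{-k-1}.
\end{equation}
If $\sum_{k\ge0}c_kT_k$ is the Chebyshev series of $f$, we write
\[
u(z)=c_0+\sum_{k\ge1}c_k\operatorname{Re}z^k\quad(|z|<1),\qquad
\sigma^2=\sum_{k\ge1}kc_k^2 .
\]
The function $u$ is harmonic, and extends continuously to the closed disc with
$u(e^{i\theta})=f(\cos\theta)$.

\subsection{Stochastic Trace Estimation}

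Let $\tr_m(B)$ be the average of $v^\top Bv$ over $m$ independent uniform vectors
$v\in\{\pm1\}^d$.

\begin{theorem}[\cite{CK,HT}]\label{thm:hutch}
For symmetric $B_1,\dots,B_J$, independent estimators, and $t>0$,
\[
\Pr\Big(\Big|\sum_j\big(\tr_{m_j}(B_j)-\tr B_j\big)\Big|\ge t\Big)\le
2\exp\left(\frac{-t^2/8}{\sum_j\|B_j\|_F^2/m_j+2t\max_j\|B_j\|_2/m_j}\right).
\]
\end{theorem}
The cited statements use the off-diagonal part of $B_j$. Its Frobenius norm is at
most $\|B_j\|_F$ and its spectral norm is at most $2\|B_j\|_2$.

\begin{theorem}[Hutch++ \cite{MMMW}]\label{thm:hpp}
The trace of a positive semi-definite matrix $B$ can be estimated to relative error
$\eps$, with probability $1-\zeta$, from $O(\sqrt\ell/\eps+\ell)$ products with $B$.
\end{theorem}

\subsection{Random Unitary Matrices}

Let $V$ be a Haar unitary matrix of order $D$, with eigenvalues $e^{i\theta_j}$. For
integers $1\le r\le D$ and $|\alpha|<1$,
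\begin{equation}\label{eq:cauchy}
\E\,|\det(I-\bar\alpha V)|^{-2r}=(1-|\alpha|^2)^{-r^2}.
\end{equation}
If $D=r$ and $Z$ is an $r\times r$ matrix with $\|Z\|_2<1$, Hua's formula \cite{Hua}
states that
\begin{equation}\label{eq:hua}
\E\,|\det(I-ZV)|^{-2r}=\det(I-ZZ^*)^{-r}.
\end{equation}
Both identities are classical. They follow from the Cauchy identity
$\det(I-B)^{-r}=\sum_\lambda s_\lambda(1^r)s_\lambda(B)$ and the orthogonality
relations for the unitary group.

We also use the inequality form of the strong Szeg\H{o} theorem \cite{Joh,Simon}. If
$g$ is real and continuous on the circle, with Fourier coefficients $\hat g_k$, then
\begin{equation}\label{eq:szego}
\E\exp\sum_{j=1}^Dg(\theta_j)\le\exp\Big(D\hat g_0+\sum_{k\ge1}k|\hat g_k|^2\Big).
\end{equation}

\section{Approximating Spectral Sums}\label{sec:main}

\subsection{Algorithm Description}

Fix $f$, $w$ and a number $M\ge\max w/\min w$. Let $p_j$ be a best approximation of
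degree at most $2^j-1$ for the weight $w$, and let $e_j=E_{2^j-1}(f;w)$.
Algorithm~\ref{alg} estimates the traces of the differences $p_j(A)-p_{j-1}(A)$
separately. Each is applied to vectors through the Chebyshev recurrence, at fewer
than $2^j$ products per vector.

\begin{algorithm}[ht]
\caption{Multilevel Chebyshev estimator}\label{alg}
\begin{algorithmic}
\STATE {\bfseries Input:} $A\in\R^{d\times d}$, $f$, $w$, $M$, $\eps$, $\zeta$
\STATE $J\leftarrow\min\{j\ge0: e_j\le\eps/2\}$ and
$S\leftarrow\sum_{j=1}^J2^{j/2}e_{j-1}$
\STATE $m_j\leftarrow\lceil256\,M\ell S\,2^{-j/2}e_{j-1}/(\eps^2d)\rceil$ for
$1\le j\le J$
\IF{$\sum_j2^jm_j\ge d$}
\STATE Form $A$ from $d$ products and set $\Gamma\leftarrow\Sigma_f(A)$
\ELSE
\STATE $\Gamma\leftarrow d\,p_0+\sum_{j=1}^J\tr_{m_j}\big(p_j(A)-p_{j-1}(A)\big)$
\ENDIF
\STATE {\bfseries Output:} $\Gamma$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

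For $\rho>1$ and $2\le M\le K$, let $\F(\rho,K,M)$ be the set of functions $f$ such
that, with $L=\min_{[-1,1]}f$,
\begin{itemize}
\item $L>0$ and $f\le ML$ on $[-1,1]$;
\item $f$ is analytic and $|f|\le KL$ inside the Bernstein ellipse with parameter
$\rho$.
\end{itemize}
Up to the sign of $f$, the hypotheses of \cite{HMAS} are the case
$M=K=\max\{2,U/L\}$. Put
\begin{equation}\label{eq:nN}
n=\left\lceil\frac{\log(K/\eps)}{\log\rho}\right\rceil,\qquad
N=\left\lceil\frac{\log K}{\log\rho}\right\rceil,\qquad
N'=\left\lfloor\frac{\log(K/M)}{\log\rho}\right\rfloor .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\eps,\zeta\in(0,1)$.
\begin{itemize}
\item[(i)] Every $f\in\F(\rho,K,M)$ satisfies
\[
\Q_f(f,\eps,\zeta)=O\left(\min\left\{n+\frac{\sqrt{MN\ell}}{\eps},\
n\ell+\frac{N\sqrt\ell}{\eps}\right\}\right).
\]
\item[(ii)] If $K\ge\rho M$, $\eps\le\eps_0$ and $\zeta\le1/3$, then some
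$f\in\F(\rho,K,M)$ satisfies
\[
\Q_f(f,\eps,\zeta)=\Omega\left(n+\frac{\sqrt{N'\min\{M,N'\}\,\ell}}{\eps}\right).
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:tight}
Let $\eps\le\eps_0$ and $\zeta\le1/3$, and assume that $M\le N$ or
$\ell\le(\eps\log(1/\eps))^{-2}$. If $K\ge M\max\{M,\rho\}$, then
\[
\sup_{f\in\F(\rho,K,M)}\Q_f(f,\eps,\zeta)
=\Theta\left(n+\frac{\sqrt{N\min\{M,N\}\,\ell}}{\eps}\right).
\]
If instead $M=K\ge4$ and $\rho\le2$, the same formula holds up to a factor
$O(\log K)$, and it holds up to a constant factor when $K\ge N^2$.
\end{corollary}

\begin{proof}
We have $n=O(N\log(1/\eps))$, so the condition on $\ell$ gives
$n\ell=O(N\sqrt\ell/\eps)$. The upper bounds now follow from (i). If
$K\ge M\max\{M,\rho\}$ then $N'\ge N/8$, and (ii) applies. For $M=K$, apply (ii) to
the subclass $\F(\rho,K,K/2)$, for which $N'=\Omega(N/\log K)$, or to the subclass
$\F(\rho,K,\sqrt K)$, for which $N'\ge N/8$.
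\end{proof}

When $K$ is bounded, the first bound in (i) matches (ii) with no condition on
$\ell$, which gives the formula in the introduction. Part (i) follows from the next
two lemmas. Part (ii) is proved in Section~\ref{sec:low}.

\begin{lemma}\label{lem:up}
Let $\nu$ be the least integer with $E_\nu(f;w)\le\eps/2$, and let
$\B=\sum_{k<\nu}E_k(f;w)/\sqrt{k+1}$. Algorithm~\ref{alg} has error at most
$\eps\Sigma_w(A)$ with probability at least $1-\zeta$. The number of products it
uses is at most
\[
\min\left\{d,\ 4\nu+\frac{2048\,M\ell\B^2}{\eps^2d}\right\}
\le4\nu+\frac{46\sqrt{M\ell}\,\B}{\eps}.
\]
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma_w(A)$. Replacing $f$ by $p_J$ changes the sum by at most
$\eps\Sigma/2$, so we may assume $J\ge1$. Let $B_j=p_j(A)-p_{j-1}(A)$. Since
$|p_j-p_{j-1}|\le2e_{j-1}w$ and $\max w\le M\Sigma/d$,
\[
\|B_j\|_2\le2e_{j-1}M\Sigma/d,\qquad \|B_j\|_F^2\le4e_{j-1}^2M\Sigma^2/d .
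\]
Apply Theorem~\ref{thm:hutch} with $t=\eps\Sigma/2$. As $\eps<2e_{j-1}$ for $j\le J$,
the denominator in the exponent is at most
\[
\frac{8M\Sigma^2}{d}\sum_j\frac{e_{j-1}^2}{m_j}\le\frac{\eps^2\Sigma^2}{32\ell}.
\]
Hence the failure probability is at most $2e^{-\ell}=\zeta$.

For the cost, $\sum_j2^jm_j\le2^{J+1}+256M\ell S^2/(\eps^2d)$ and $2^{J-1}\le\nu$.
By monotonicity of $E_k$, the terms of $\B$ with $2^{j-2}<k+1\le2^{j-1}$ sum to at
least $2^{(j-3)/2}e_{j-1}$. Thus $S^2\le8\B^2$. The final inequality follows from
$\min\{d,x^2/d\}\le x$.
\end{proof}

\begin{lemma}\label{lem:defl}
Let $f>0$, $K\ge2$ and $\eps<1$, and suppose that $E_k(f;f)\le3K\rho^{-k}$ for all
$k$. With $n$ and $N$ as in \eqref{eq:nN},
$\Q_f(f,\eps,\zeta)=O(n\ell+N\sqrt\ell/\eps)$.
\end{lemma}

\begin{proof}
In this proof let $p_j$ be a best approximation of degree $k_j=8N2^j$ for the weight
$f$. Its relative error is at most $3K^{1-8\cdot2^j}\le16^{-j-1}$. Let $J$ be least
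with $k_J\ge4n$. Then $k_J\le8n$ and $|f-p_J|\le\eps f/2$. Define
\[
g_0=\Big(1-3\sum_{j=1}^J16^{-j}\Big)p_0,\qquad
g_j=p_j-p_{j-1}+3\cdot16^{-j}p_0\quad(1\le j\le J).
\]
These polynomials sum to $p_J$ and satisfy $0\le g_j\le6\cdot16^{-j}f$. Apply
Theorem~\ref{thm:hpp} to $g_j(A)$, with accuracy $\min\{1/2,8^j\eps/24\}$ and failure
probability $2^{-\min\{j,J-j\}}\zeta/4$. The errors sum to at most
$\eps\Sigma_f(A)/2$, and the failure probabilities to at most $\zeta$. The cost is
\[
O\Big(\sum_{j=0}^Jk_j\big(8^{-j}\sqrt{\ell+j}/\eps+\ell+J-j\big)\Big)
=O(N\sqrt\ell/\eps+k_J\ell).
\]
\end{proof}

{\bf Proof of Theorem~\ref{thm:main}(i).}
By \eqref{eq:ach}, $E_k(f;f)\le3K\rho^{-k}\le3\rho^{N-k}$. Lemma~\ref{lem:defl} gives
the second bound. For the first, apply Lemma~\ref{lem:up} with $w=f$. We have
$\nu\le4n$. Using also $E_k(f;f)\le1$,
\[
\B\le2\sqrt N+\frac{3}{\sqrt N\,(1-1/\rho)}\le11\sqrt N,
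\]
because $(1-1/\rho)^{-1}\le1+1/\log\rho\le3N$.\hfill\rule{2mm}{2mm}

\section{Lower Bounds}\label{sec:low}

\subsection{The Degree Term}

We use the block Krylov reduction of Chewi et al.\ \cite{Chewi}; see also
\cite{DEM}. Let $A=O^\top\Lambda O$, with $\Lambda$ diagonal, $O$ Haar orthogonal,
and $d$ sufficiently large in terms of $q$. Let $g_1,g_2,\dots$ be independent
standard Gaussian vectors. The reduction states that the output of any $q$-query
algorithm on $A$ can be sampled from the vectors $A^ig_j$, $i+j\le q+1$, by a
procedure that does not depend on $\Lambda$.

\begin{lemma}\label{lem:deg}
If $q=\Q_w(f,\eps,\zeta)$ and $\zeta\le1/3$, then $E_{4q}(f)\le\eps\max w$.
\end{lemma}

\begin{proof}
Suppose not. By duality there are probability measures $\nu_\pm$ on $[-1,1]$, with
equal moments up to order $4q$, such that
\[
\int f\,d\nu_+-\int f\,d\nu_-=2E_{4q}(f)>2\eps\max w .
\]
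Mix both with the same small multiple of the uniform measure, keeping the gap above
$2\eps\max w$. Draw the entries of $\Lambda$ independently from $\nu_+$, or
independently from $\nu_-$. By the law of large numbers, the algorithm identifies
the sign with probability $2/3-o(1)$ as $d\to\infty$.

The joint law of the vectors $A^ig_j$ with $0\le i\le q$ and $1\le j\le q+1$ is
rotation invariant. They can therefore be sampled from their Gram matrix. This
matrix is determined by a sum of $d$ independent copies of
\[
\xi=(\lambda^izz^\top)_{0\le i\le2q},\qquad\lambda\sim\nu_\pm,\quad
z\sim\mathcal N(0,I_{q+1}),
\]
viewed as a tuple of symmetric matrices. The mean and covariance of $\xi$ are the
same for both signs.

The sum of $(2q+1)(q+1)$ copies of $\xi$ has an absolutely continuous component.
Indeed, it is a polynomial in the pairs $(\lambda,z)$. Its differential is onto at
any point where $2q+1$ distinct values of $\lambda$ each come with a basis of
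vectors $z$, by the invertibility of the Vandermonde matrix. Hence it is onto almost
everywhere.

Under this condition the central limit theorem holds in total variation
(Prokhorov's theorem; see \cite{BC} for the multivariate form). The two laws of the
Gram matrix are thus at distance $o(1)$, a contradiction.
\end{proof}

\subsection{A Solvable Ensemble}

Fix integers $q,r\ge1$ and let $D=2q+r$. For $|\alpha|<1$, draw a unitary matrix $V$
of order $D$ with density
\[
\pi_\alpha(V)=(1-|\alpha|^2)^{r^2}\,|\det(I-\bar\alpha V)|^{-2r}
\]
with respect to Haar measure. This is a probability density by \eqref{eq:cauchy}.
Let $A$ be the real symmetric matrix of order $d=2D$ that represents $(V+V^*)/2$ on
$\mathbb C^D\cong\R^{2D}$. Its eigenvalues are the numbers $\cos\theta_j$, each taken
twice.

The next lemma shows that, on average, $2q$ eigenvalues of $V$ are spread uniformly
and the other $r$ form a cluster following the Poisson kernel at $\alpha$.

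\begin{lemma}\label{lem:conc}
Let $\mu_\alpha=4q\,c_0+2r\,u(\alpha)$ and $0<\sigma<\infty$. Under $\pi_\alpha$,
\[
\Pr\big(|\Sigma_f(A)-\mu_\alpha|>2\sigma\sqrt\ell\big)\le\zeta .
\]
\end{lemma}

\begin{proof}
For real $t$, apply \eqref{eq:szego} to
$g(\theta)=2tf(\cos\theta)-2r\log|1-\bar\alpha e^{i\theta}|$. Here $\hat g_0=2tc_0$
and $\hat g_k=tc_k+r\bar\alpha^k/k$ for $k\ge1$, so
\[
\sum_{k\ge1}k|\hat g_k|^2=t^2\sigma^2+2tr\,(u(\alpha)-c_0)-r^2\log(1-|\alpha|^2).
\]
The last term cancels the normalization of $\pi_\alpha$. Therefore
$\E_\alpha e^{t\Sigma_f(A)}\le e^{t\mu_\alpha+t^2\sigma^2}$, and Chernoff's bound
gives the claim.
\end{proof}

A product with $A$ can be computed from one product with $V$ and one with $V^*$. We
give the algorithm all $2q$ of these products. At each stage it knows $V$ on a
subspace $\mathcal X$. We may assume that it asks for $Vx$ with $x\perp\mathcal X$,
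or for $V^*y$ with $y\perp V\mathcal X$. Redundant queries are replaced by new ones,
so that in the end $\dim\mathcal X=2q$.

Let $P_\alpha$ be the law of the transcript, including the algorithm's random bits.
Let the columns of $X$ be an orthonormal basis of the final $\mathcal X$, and put
\[
G_\alpha=X^*(I-\bar\alpha V)^*(I-\bar\alpha V)X
=(1+|\alpha|^2)I-\bar\alpha X^*VX-\alpha X^*V^*X .
\]
This matrix is a function of the transcript, and $G_\alpha\succeq(1-|\alpha|)^2I$.

\begin{lemma}\label{lem:kl}
For every adaptive algorithm, $dP_\alpha/dP_0=\det(G_\alpha)^{-r}$. Moreover, for all
$\alpha,\beta$ in the open unit disc,
\[
\mathrm{KL}(P_\alpha\|P_\beta)\le\frac{2qr\,|\alpha-\beta|^2}{1-|\alpha|^2}.
\]
\end{lemma}

\begin{proof}
Under $\pi_0$, which is Haar measure, the restriction of $V$ to $\mathcal X^\perp$
given the transcript is a Haar isometry onto $(V\mathcal X)^\perp$. This follows by
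induction on the queries: conditioning a Haar isometry on the image or preimage of
one fixed vector leaves a Haar isometry between the orthogonal complements.

Let $R$ and $R'$ be $D\times r$ matrices whose columns are orthonormal bases of
$\mathcal X^\perp$ and $(V\mathcal X)^\perp$, chosen from the transcript. Then
$VR=R'V'$, where $V'$ is conditionally a Haar unitary matrix of order $r$. Let the
columns of $Y$ be an orthonormal basis of the orthogonal complement of the range of
$(I-\bar\alpha V)X$. Multiplying $I-\bar\alpha V$ on the right by $[X\ R]$ gives
\[
|\det(I-\bar\alpha V)|^2=\det(G_\alpha)\,|\det(Z_1-Z_2V')|^2,\qquad
Z_1=Y^*R,\quad Z_2=\bar\alpha Y^*R' .
\]
By the choice of $Y$ we have $Y^*X=\bar\alpha Y^*VX$. Hence
\[
Z_1Z_1^*-Z_2Z_2^*=Y^*(I-XX^*)Y-|\alpha|^2\,Y^*(I-VXX^*V^*)Y=(1-|\alpha|^2)I_r .
\]
In particular $Z_1$ is invertible and $\|Z_1^{-1}Z_2\|_2<1$. By \eqref{eq:hua}, the
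conditional mean of $|\det(Z_1-Z_2V')|^{-2r}$ is
\[
\det(Z_1Z_1^*-Z_2Z_2^*)^{-r}=(1-|\alpha|^2)^{-r^2}.
\]
Thus $dP_\alpha/dP_0=\E_0[\pi_\alpha(V)\mid\text{transcript}]=\det(G_\alpha)^{-r}$.

For the second claim, write
$G_{\alpha+t(\beta-\alpha)}=G_\alpha+t\dot G+t^2|\alpha-\beta|^2I$ for real $t$.
Differentiate the identity $\E_0\det(G_{\alpha+t(\beta-\alpha)})^{-r}=1$ at $t=0$.
This is allowed because the integrand and its derivative are uniformly bounded near
$t=0$. We obtain $\E_\alpha\tr(G_\alpha^{-1}\dot G)=0$, and so
\begin{equation}\label{eq:score}
\E_\alpha\tr(G_\alpha^{-1}G_\beta)=2q+|\alpha-\beta|^2\,\E_\alpha\tr G_\alpha^{-1}.
\end{equation}
Taking $\beta=0$, where $G_0=I$, shows that
$\E_\alpha\tr G_\alpha^{-1}=2q/(1-|\alpha|^2)$. Finally, apply $\log x\le x-1$ to the
eigenvalues of $G_\alpha^{-1}G_\beta$:
\[
\mathrm{KL}(P_\alpha\|P_\beta)=r\,\E_\alpha\log\det(G_\alpha^{-1}G_\beta)
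\le r\big(\E_\alpha\tr(G_\alpha^{-1}G_\beta)-2q\big).
\]
Substituting \eqref{eq:score} completes the proof.
\end{proof}

For comparison, the divergence between the laws of the whole matrix is approximately
$r^2|\alpha-\beta|^2/(1-|\alpha|^2)^2$ when $\beta$ is close to $\alpha$. The
transcript has one fewer power of $1-|\alpha|^2$ in the denominator. This difference
produces the factor $\kappa^{1/4}$ for the log-determinant.

\subsection{The Sampling Term}

\begin{theorem}\label{thm:low}
Let $w=1$, or let $w=f>0$, and let $\bar w$ be the constant Chebyshev coefficient of
$w$. Suppose that $\sigma<\infty$ and that, for some $h\in(0,1]$ and some $\theta$,
\[
\omega:=\big|u(e^{i\theta})-u((1-h)e^{i\theta})\big|>0 .
\]
Choose $\tau\ge h\max\{1,\sigma^2/\omega^2\}$ and put $W=\bar w/\tau+\max w$. If
$\eps\le\omega/(2\cdot10^4W)$ and $\zeta\le1/3$, then
\[
\Q_w(f,\eps,\zeta)=\Omega(q_*),\qquad
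q_*=\frac{\omega}{W}\cdot\frac{\sqrt\ell}{\eps\sqrt{\tau h}}.
\]
\end{theorem}

\begin{proof}
Taking the median of a constant number of runs, we may assume $\zeta\le1/128$. At
least one product is needed, by Lemma~\ref{lem:deg} and
$E_0(f)\ge\omega/2>\eps\max w$. Suppose that $q=\lfloor10^{-4}q_*\rfloor\ge1$
products suffice. We derive a contradiction.

The bound on $\eps$ gives $q\ge10^{-4}q_*/2\ge\sqrt{\ell/(\tau h)}$. In particular
$\tau q\ge1$. Let $r=\lceil10^4\tau q\rceil$. Then $r\le2\cdot10^4\tau q$ and
$qrh\ge\ell$. Put $\Delta=\omega\sqrt{\tau\ell/h}$, and note that
$\sigma\sqrt\ell\le\Delta$ and $\eps\tau Wq_*=\Delta$.

\emph{The output is close to $\mu_\alpha$.} Fix $\alpha$. With probability at least
$1-2\zeta$, the algorithm succeeds and
$|\Sigma_f(A)-\mu_\alpha|\le2\sigma\sqrt\ell$, by Lemma~\ref{lem:conc}. If $w=1$ then
$\Sigma_w(A)=4q+2r$. If $w=f$ then $\eps<1$, and on this event
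$\Sigma_w(A)\le4q\bar w+2r\max w+2\sigma\sqrt\ell$. In both cases
\begin{equation}\label{eq:close}
|\Gamma-\mu_\alpha|\le4\sigma\sqrt\ell+\eps(4q\bar w+2r\max w)
\le4\Delta+4\cdot10^4\eps\tau Wq\le8\Delta .
\end{equation}

\emph{Two parameters that are hard to distinguish.} Let
$m=\lfloor4\sqrt{qrh/\ell}\rfloor+1\le5\sqrt{qrh/\ell}$. Consider the points
$\alpha_j=(1-hj^2/m^2)e^{i\theta}$ for $0\le j\le m$. For some $j\ge1$ we have
$|u(\alpha_j)-u(\alpha_{j-1})|\ge\omega/m$. Take $\alpha=\alpha_j$ and
$\beta=\alpha_{j-1}$. If $j=1$, move $\beta$ slightly towards $\alpha$, so that it
lies in the open disc. By continuity we may do this while keeping
$|u(\alpha)-u(\beta)|\ge\omega/(2m)$. Then
\[
|\mu_\alpha-\mu_\beta|\ge\frac{r\omega}{m}
\ge\frac\omega5\sqrt{\frac{r\ell}{qh}}\ge20\Delta .
\]
Also $|\alpha-\beta|\le2jh/m^2$ and $1-|\alpha|^2\ge hj^2/m^2$. Lemma~\ref{lem:kl}
therefore gives
\[
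\mathrm{KL}(P_\alpha\|P_\beta)\le8qrh/m^2<\ell/2 .
\]

By \eqref{eq:close}, choosing whichever of $\mu_\alpha,\mu_\beta$ is closer to
$\Gamma$ is a test with both error probabilities at most $2\zeta$. The
Bretagnolle--Huber inequality \cite{Tsy} bounds their sum from below by
$\frac12e^{-\mathrm{KL}}$. Hence $\mathrm{KL}\ge\ell-\log16\ge\ell/2$, a
contradiction.
\end{proof}

{\bf Proof of Theorem~\ref{thm:main}(ii).}
It suffices to give one function for each of the two terms.

For the first, let $k=\lfloor\log(K/(8\eps))/\log\rho\rfloor$. Since $K\ge\rho$, we
have $k\ge1$ and $k=\Omega(n)$. The function $f=1+2\eps(1+T_k)$ belongs to
$\F(\rho,K,M)$, and $E_{k-1}(f)=2\eps>\eps\max f$. Lemma~\ref{lem:deg} gives
$\Q_f\ge k/4$.

For the second, let $m=N'+1\ge2$ and $s=\min\{M-1,m\}\ge1$, and take
\[
f=1+\frac sm\Big(1+2\sum_{k=1}^{m-1}\Big(1-\frac km\Big)T_k\Big).
\]
The outer bracket is the Fej\'er kernel, so $1\le f\le1+s\le M$. The coefficients of
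$f$ are nonnegative and sum to $1+s$, so $|f|\le M\rho^{N'}\le K$ inside the ellipse.
Thus $f\in\F(\rho,K,M)$.

Take $\theta=0$ and $h=1/m$. Since $1-(1-h)^k\ge k/(2m)$ for $k\le m$,
\[
\omega\ge\frac{s}{m^3}\sum_{k=1}^{m-1}k(m-k)\ge\frac s8 .
\]
Also $\sigma^2\le2s^2$, $\bar w\le2$ and $\max w\le2s$. Theorem~\ref{thm:low} applies
with $w=f$, $\tau=128/s$ and $W\le3s$. It gives
$\Q_f=\Omega(\sqrt{sm\ell}/\eps)$.\hfill\rule{2mm}{2mm}

\section{Applications}\label{sec:app}

In the first two applications we scale the interval to $[1,\kappa]$, with
$\kappa\ge4$, and put
\[
\gamma=\frac{\sqrt\kappa-1}{\sqrt\kappa+1},\qquad
h=1-\gamma=\Theta(\kappa^{-1/2}),\qquad
x=\frac{(\sqrt\kappa+1)^2}{4}\,|1-\gamma e^{i\theta}|^2 .
\]
Then $x$ is an affine function of $\cos\theta$ with range $[1,\kappa]$. Also
$\gamma\ge1/3$ and $e^{-2h}\le\gamma\le e^{-h}$.

\subsection{Log-determinant}

\begin{theorem}\label{thm:logdet}
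For $\kappa\ge4$, $\eps\le\eps_0$ and $\zeta\le1/3$,
\[
\Q_1(\log,\eps,\zeta)=\Theta\left(\sqrt\kappa\,\log\frac1\eps
+\frac{\kappa^{1/4}\sqrt{\log(1/\zeta)}}{\eps}\right).
\]
\end{theorem}

\begin{proof}
Here $c_k=-2\gamma^k/k$ for $k\ge1$, so $E_k\le\sum_{j>k}2\gamma^j/j$. In particular
$E_k\le2e^{-kh}$ for $k\ge1/h$. In Lemma~\ref{lem:up} we therefore have
$\nu=O(h^{-1}\log(1/\eps))$ and
\[
\B\le\sum_{j\ge1}\frac{2\gamma^j}{j}\cdot2\sqrt j
\le4\int_0^\infty e^{-ht}t^{-1/2}\,dt=4\sqrt{\pi/h}.
\]
This proves the upper bound.

For the degree term we use the de la Vall\'ee Poussin mean. It multiplies $c_j$ by a
number in $[0,1]$, equal to $1$ for $j\le k$ and to $0$ for $j\ge2k$, and it has
uniform error at most $4E_k$ \cite{DL}. Evaluating the error at $\theta=0$ gives, for
$k\ge1/h$,
\[
E_k\ge\frac12\sum_{j=2k}^{3k-1}\frac{\gamma^j}{j}
\ge\frac{\gamma^{2k}(1-\gamma^k)}{6kh}\ge\frac{e^{-5kh}}{12}.
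\]
By monotonicity, $E_k\ge e^{-5kh-10}/12$ for all $k$. Lemma~\ref{lem:deg} now gives
$\Q_1=\Omega(h^{-1}\log(1/\eps))$.

For the sampling term, $u(z)=c_0+2\log|1-\gamma z|$. At $\theta=0$,
\[
\omega=2\log(1+\gamma)\ge\tfrac12,\qquad
\sigma^2=4\log\frac1{1-\gamma^2}\le4\log\frac1h .
\]
Thus $h\sigma^2/\omega^2\le16h\log(1/h)<6$. Theorem~\ref{thm:low} with $\tau=6$ and
$W\le2$ gives $\Q_1=\Omega(\sqrt{\ell/h}/\eps)$.
\end{proof}

The proof of Theorem~\ref{thm:low} uses only the dimension $d=4q+2r$. Here it can be
run with any $\tau\ge6$ for which $q\ge1$, and then
$qd=\Theta(\sqrt\kappa\,\ell/\eps^2)$. So for the log-determinant the
dimension-dependent term in Lemma~\ref{lem:up} is also sharp in these dimensions.

\subsection{Trace of Matrix Inverse}

\begin{theorem}\label{thm:inv}
Let $f(x)=1/x$, $\kappa\ge4$, $\eps\le\eps_0$ and $\zeta\le1/3$. Then
\[
\Q_f(f,\eps,\zeta)=\Omega\left(\frac{\sqrt{\kappa\ell}}{\eps}\right),\qquad
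\Q_f(f,\eps,\zeta)=O\left(\frac{\sqrt{\kappa\ell}}{\eps}
+\sqrt\kappa\,\ell\log\frac1\eps\right).
\]
\end{theorem}

\begin{proof}
The standard Chebyshev residual polynomial gives
$E_k(f;f)=\min_p\max_x|1-xp(x)|\le2\gamma^{k+1}$. Lemma~\ref{lem:defl} with $K=2$ and
$\rho=1/\gamma$ gives the upper bound.

For the lower bound, $1/x=\kappa^{-1/2}(1+2\sum_{k\ge1}\gamma^k\cos k\theta)$. Hence
$u(1)=1$ and $u(\gamma)=(\kappa+1)/(2\kappa)$, and
\[
\omega=\sigma=\frac{\kappa-1}{2\kappa}\ge\frac38,\qquad
\bar w=\kappa^{-1/2}\le h,\qquad\max w=1 .
\]
Apply Theorem~\ref{thm:low} with $\tau=h$ and $W\le2$.
\end{proof}

\subsection{Arbitrary Continuous Functions}

Write $E_k=E_k(f)$, and let $\nu(\delta)$ be the least $k$ with $E_k\le\delta$. For
$\delta<E_0$ define
\[
\B_\delta=\sum_{k<\nu(\delta)}\frac{E_k}{\sqrt{k+1}},\qquad
\HH_\delta=\max_{k<\nu(\delta)}\sqrt{k+1}\,E_k .
\]
Since $E_k$ is nonincreasing,
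$\HH_\delta\le\B_\delta\le(1+\log\nu(\delta))\,\HH_\delta$.

\begin{theorem}\label{thm:every}
Let $f$ be continuous and let $\delta=10^6\eps<E_0$. Then
\[
\Q_1(f,\eps,\zeta)=O\left(\nu(\eps/2)+\frac{\sqrt\ell}{\eps}\,\B_{\eps/2}\right).
\]
If $\zeta\le1/3$ and $\ell\le(E_0/\eps)^2$, then
\[
\Q_1(f,\eps,\zeta)=\Omega\left(\nu(\eps)+\frac{\sqrt\ell}{\eps}\,\B_\delta
\Big(\frac{\HH_\delta}{\B_\delta}\Big)^{3/2}\right).
\]
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:up}. Let $q=\Q_1(f,\eps,\zeta)$, $\B=\B_\delta$ and
$\HH=\HH_\delta$. Lemma~\ref{lem:deg} gives $\nu(\eps)\le4q$. If $q\ge\HH^2/\delta^2$,
then $q=\Omega(\HH\sqrt\ell/\eps)$ because $\HH\ge E_0\ge\eps\sqrt\ell$, and we are
done. So assume $q<\HH^2/\delta^2$.

Let $p$ be a best approximation of $f$ of degree $\nu(\eps)$. Then
$\Q_1(p,2\eps,\zeta)\le q$. From now on $c_j$, $u$ and $\sigma$ refer to $p$. We have
$E_k(p)\le2E_k$ for $k<\nu(\eps)$, and $E_k(p)=0$ otherwise. By Parseval's identity,
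\[
\sigma^2=\sum_{k\ge0}\sum_{j>k}c_j^2\le2\sum_kE_k(p)^2
\le8(\HH\B+4q\delta^2)\le40\,\HH\B .
\]

Let $k$ attain the maximum in $\HH$. Put $h=1/(k+1)$, $t=1-h$ and
$\omega=\max_\theta|u(e^{i\theta})-u(te^{i\theta})|$. We claim that
$E_k(p)\le4\omega$. To see this we use a classical modification of the Poisson kernel
$\mathcal P_t$, namely
\[
\phi(\theta)=\frac{2t^{k+1}}{1+t^{2k+2}}\cos((k+1)\theta)\,\mathcal P_t(\theta).
\]
It has the same Fourier coefficients $t^{|j|}$ as $\mathcal P_t$ for $|j|>k$, and the
mean of $|\phi|$ is at most $2t^{k+1}\le2/e$. Let $\psi(\theta)$ be the error at
$\cos\theta$ of the best approximation of $p$ of degree $k$. Then
$u(te^{i\theta})-(\phi*\psi)(\theta)$ is a cosine polynomial of degree at most $k$.
Hence $E_k(p)\le\omega+(2/e)E_k(p)$, which proves the claim.

As $E_k>\delta$, we have $E_k(p)\ge E_k-\eps\ge E_k/2$. Thus
\[
\omega\ge E_k/8=\HH\sqrt h/8\qquad\text{and}\qquad\omega\ge\delta/8 .
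\]
Theorem~\ref{thm:low} applies to $p$ with accuracy $2\eps$, $\tau=2560\,\B/\HH$ and
$W\le2$. It gives $q=\Omega\big(\HH\sqrt{\HH/\B}\,\sqrt\ell/\eps\big)$.
\end{proof}

\section{Conclusion}

Multilevel Chebyshev estimation, combined with Hutch++ or with exact evaluation in
small dimension, uses the optimal number of products up to a constant factor for the
log-determinant, the trace of the inverse, and the analytic classes of
Corollary~\ref{cor:tight}.

Three gaps remain. For an arbitrary continuous function, the bounds can differ by the
factor $O(\log^{3/2}\nu)$ of Theorem~\ref{thm:every}. When only $U/L$ and $\rho$ are
specified, they can differ by a factor $O(\log(U/L))$ for intermediate values of
$U/L$. For relative error with a widely varying $f$, we have not matched the term
$n\ell$, which matters only when $\log(1/\zeta)$ is at least about
$(\eps\log(1/\eps))^{-2}$. A version of Lemma~\ref{lem:kl} for ensembles with several
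clusters would be a natural step towards closing the first two.

\end{document}
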